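\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Uniqueness for Reduced Quasiconformal Fields]{A Short Proof of Uniqueness for Reduced Quasiconformal Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iwaniec, Kovalev and Onninen proved that the system $\dot x=f(x)$ is uniquely solvable away from the zeros of $f$ when $f$ is reduced quasiconformal or $\delta$-monotone. We give one short proof for both classes. It rests on the observation that the differential of the flow of a mollified field is bounded by a fixed power of the ratio of final to initial speed.
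\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview}

Consider the Cauchy problem
\begin{equation}\label{IVP}
\dot x(t)=f\big(x(t)\big), \qquad x(0)=x_0\in\Omega,
\end{equation}
for a continuous field $f$ in a domain $\Omega\subset\R^n$, $n\ge 2$. Local solutions exist by Peano's theorem, but they may branch, even at points where $f\ne0$. Iwaniec, Kovalev and Onninen \cite{IKO} found two geometric conditions that rule out branching at such points, although neither makes $f$ locally Lipschitz. Our purpose is to give a short proof of their result.

The first condition concerns the complex plane. We write $\CC_0=\CC\setminus\{0\}$ and $\langle a,b\rangle=\re(a\bar b)$.

\begin{definition}
Let $K,d\ge1$ and $k=\frac{K-1}{K+1}$. The family $\mathcal F_K(d)$ of normalized {\it reduced $K$-quasiconformal fields} consists of all $f\in W^{1,2}_{\mathrm{loc}}(\CC)$ such that
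\begin{equation}\label{Red}
|f_{\bar z}|\le k\re f_z \quad\text{and}\quad \re f_z\ge0 \qquad\text{a.e. in }\CC,
\end{equation}
with $f(0)=0$ and $1=\re f(1)\le |f(1)|\le d$.
\end{definition}

Solutions of \eqref{Red} are continuous, see Section~\ref{SecBack}. The sign condition on $\re f_z$ is a standing convention of \cite{IKO}, and is automatic when $k>0$. The main theorem of that paper \cite[Theorem 1.7]{IKO} is as follows.

\begin{theorem}\label{ThMain}\textnormal{\textsc{(Uniqueness)}}
Let $f\in\mathcal F_K(d)$ and $x_0\ne0$. Then \eqref{IVP} has exactly one maximal solution $x\colon(\alpha,\beta)\to\CC_0$, where $-\infty\le\alpha<0<\beta\le\infty$. The function $t\mapsto|x(t)|$ is strictly increasing, and
\begin{equation}\label{Ends}
\lim_{t\searrow\alpha}x(t)=0,\qquad \lim_{t\nearrow\beta}x(t)=\infty .
\end{equation}
\end{theorem}

The second condition makes sense in every dimension.

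\begin{definition}
Let $0<\delta\le1$. A field $f\colon\Omega\to\R^n$ is {\it $\delta$-monotone} if
\begin{equation}\label{Del}
\langle f(a)-f(b),a-b\rangle\ge\delta\,|f(a)-f(b)|\,|a-b| \qquad\text{for all }a,b\in\Omega .
\end{equation}
\end{definition}

\begin{theorem}\label{ThDel}
If $f\colon\Omega\to\R^n$ is $\delta$-monotone and $f(x_0)\ne0$, then the local solution of \eqref{IVP} is unique.
\end{theorem}

This is \cite[Theorem 1.4]{IKO}. We also recover the uniform estimate of \cite[Theorem 1.8]{IKO} in the annulus $\CC_r^R=\{z\colon r\le|z|\le R\}$, $0<r<R<\infty$.

\begin{theorem}\label{ThLip}\textnormal{\textsc{(Lipschitz Dependence)}}
Let $x$ and $y$ be integral curves of $f\in\mathcal F_K(d)$. If $x(t_0)$, $y(t_0)$, $x(t)$ and $y(s)$ belong to $\CC_r^R$, then
\[
|x(t)-y(s)|\le C_1|t-s|+C_2|x(t_0)-y(t_0)|,
\]
where $C_1$ and $C_2$ depend only on $r$, $R$, $K$ and $d$.
\end{theorem}

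The two classes have a common feature: after mollification, the eigenvalues of the symmetric part of the differential are nonnegative and comparable to one another.

\begin{definition}
Let $H\ge1$. A continuous field $f\colon\Omega\to\R^n$ is {\it $H$-pinched} if on every open ball $B$ with $\overline B\subset\Omega$ it is a uniform limit of smooth fields $g$ that satisfy
\begin{equation}\label{Pinch}
0\le\langle Dg(a)v,v\rangle\le H\,\langle Dg(a)w,w\rangle
\qquad\text{for }a\in B,\quad |v|=|w|=1 .
\end{equation}
\end{definition}

All three theorems will be derived from the following one.

\begin{theorem}\label{ThLoc}\textnormal{\textsc{(Local Stability)}}
Let $f\colon\Omega\to\R^n$ be $H$-pinched, and suppose that $0<m<|f|<M$ on a closed ball $\overline B(c,2\rho)\subset\Omega$. Then any two integral curves with $x(0),y(0)\in B(c,\rho)$ satisfy
\begin{equation}\label{Stab}
|x(t)-y(t)|\le (M/m)^H\,|x(0)-y(0)|
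\end{equation}
at all times $|t|\le\rho/M$ at which both are defined. In particular, the local solution of \eqref{IVP} is unique whenever $f(x_0)\ne0$.
\end{theorem}

The idea is simple. For a smooth autonomous field, the velocity along a trajectory solves the same linear system as any infinitesimal displacement of that trajectory. By \eqref{Pinch}, no solution of this system has a logarithmic growth rate more than $H$ times that of another. Near a noncritical point the speed hardly changes, so no displacement can grow much. The resulting bound involves no derivatives of the field, and therefore survives the passage to the limit.

We end the introduction with a comparison to earlier work. The only previous proof of Theorem~\ref{ThMain} known to us is the original one. It establishes a three point inequality for the modulus of monotonicity, cuts two trajectories into infinitely many pairs of arcs whose distance equals their duration, and estimates the separation over each pair \cite[Sections 3--7]{IKO}. The gain in speed already appears there, as the leading term in \cite[Lemma 4.3]{IKO}. It comes with an error term, which is summed by means of a theorem on the quadratic variation of quasiconformal maps along $C^1$-arcs. Theorem~\ref{ThDel} is proved separately, through bounded variation, a property that reduced quasiconformal maps may lack \cite{KO}. In the argument below there is no such error term, and uniqueness requires no partitions, no variation estimates and no quasisymmetry.

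Our tools from differential equations are classical. Estimating displacements, the velocity among them, through the symmetric part of the differential is standard in stability theory; see for instance \cite{LS}. Identity \eqref{AG} below is the Alekseev--Gr\"obner formula \cite[Section I.14]{HNW}. The principle that a Lipschitz flow forces uniqueness is familiar from \cite[Chapter 2]{Br}. Smooth approximations are also used to prove uniqueness for continuous fields in \cite{LTW}, where the approximation error has to beat an exponential of the norm of the derivative. What we add is the observation that \eqref{Pinch} lets the speed control the whole differential of the flow.

\section{Background}\label{SecBack}

\subsection{Smooth flows}
A smooth field $g$ in an open set $U\subset\R^n$ has a flow $\phi_t(a)$, given by
\[
\partial_t\phi_t(a)=g\big(\phi_t(a)\big),\qquad \phi_0(a)=a .
\]
The flow is smooth in $(t,a)$ on its open domain of definition, and a trajectory can be continued as long as it stays in a compact subset of $U$ \cite[Chapters II and V]{Ha}. We write $D\phi_t(a)$ for the differential with respect to $a$, and $\|\cdot\|$ for the operator norm.

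\subsection{Quasiregular mappings}
The proof of Theorem~\ref{ThMain} takes one fact from function theory. It is a standard consequence of the Sto\"{\i}low factorization \cite[Section 5.5]{AIM}.

\begin{theorem}\label{ThOpen}
Let $F\in W^{1,2}_{\mathrm{loc}}(\CC)$ satisfy $|F_{\bar z}|\le k|F_z|$ a.e., where $0\le k<1$. Then $F$ has a continuous representative, which is either constant or open.
\end{theorem}

\subsection{Mollification}
By a mollification of $f$ we mean $g=\psi*f$, where $\psi\ge0$ is smooth, has integral one and is supported in a small ball about the origin. If $f$ is continuous, then $g\to f$ uniformly on compact sets as the ball shrinks.

\begin{lemma}\label{LeRed}
Every $f\in\mathcal F_K(d)$ is $K$-pinched.
\end{lemma}

\begin{proof}
A mollification $g$ satisfies $\re g_z\ge0$ and $|g_{\bar z}|\le\psi*|f_{\bar z}|\le k\re g_z$. Hence for $|v|=1$ the number
\[
\langle Dg\,v,v\rangle=\re g_z+\re\big(g_{\bar z}\,\bar v^{2}\big)
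\]
lies between $(1-k)\re g_z$ and $(1+k)\re g_z$. This gives \eqref{Pinch} with $H=\frac{1+k}{1-k}=K$.
\end{proof}

\section{Estimates of the flow, proof of Theorem \ref{ThLoc}}

\begin{lemma}\label{LeSpeed}\textnormal{\textsc{(Speed Lemma)}}
Let $g$ be a smooth field without zeros that satisfies \eqref{Pinch} in a ball $B$. Wherever its flow is defined, we have
\begin{equation}\label{Inv}
D\phi_t(a)\,g(a)=g\big(\phi_t(a)\big)
\end{equation}
and
\begin{equation}\label{Speed}
\|D\phi_t(a)\|\le\max\bigg\{1,\ \frac{|g(\phi_t(a))|^H}{|g(a)|^H}\bigg\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $v$ and put
\[
\xi(t)=D\phi_t(a)v,\qquad \zeta(t)=g\big(\phi_t(a)\big),\qquad A(t)=Dg\big(\phi_t(a)\big).
\]
By the chain rule, $\dot\xi=A\xi$ and $\dot\zeta=A\zeta$. Thus $D\phi_t(a)$ is the fundamental matrix of this linear system. It follows that \eqref{Inv} holds and that $\xi$ never vanishes. Now \eqref{Pinch} gives
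\[
0\le\frac{\dd}{\dd t}\log|\xi|=\frac{\langle A\xi,\xi\rangle}{|\xi|^2}
\le H\,\frac{\langle A\zeta,\zeta\rangle}{|\zeta|^2}=H\,\frac{\dd}{\dd t}\log|\zeta| .
\]
Integrating, we find $|\xi(t)|\le1$ for $t\le0$, and $|\xi(t)|\le|\zeta(t)|^H/|\zeta(0)|^H$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLoc}]
Put $B=B(c,2\rho)$ and $L=(M/m)^H$. Take a smooth field $g$ satisfying \eqref{Pinch}, with $\epsilon=\sup_B|f-g|$ so small that $m<|g|<M$ in $B$. Its trajectories have speed less than $M$. Hence $\phi_\tau(a)$ is defined whenever $|a-c|+M|\tau|<2\rho$, and by Lemma~\ref{LeSpeed}
\begin{equation}\label{Bound}
\|D\phi_\tau(a)\|\le L\qquad\text{if }\ |a-c|+M|\tau|<2\rho .
\end{equation}

Fix $t$ as in the theorem. The curve $x$ also has speed less than $M$ in $B$, so for $s$ between $0$ and $t$
\[
|x(s)-c|+M|t-s|<\rho+M|t|\le2\rho .
\]
Thus $\phi_{t-s}(x(s))$ is defined, and the chain rule together with \eqref{Inv} yields
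\begin{equation}\label{AG}
\frac{\dd}{\dd s}\,\phi_{t-s}\big(x(s)\big)=D\phi_{t-s}\big(x(s)\big)\Big[f\big(x(s)\big)-g\big(x(s)\big)\Big].
\end{equation}
By \eqref{Bound}, the right hand side has norm at most $L\epsilon$. Integration from $0$ to $t$ gives
\[
\big|x(t)-\phi_t\big(x(0)\big)\big|\le L\epsilon|t|,
\]
and the same holds for $y$. Again by \eqref{Bound}, the map $\phi_t$ is $L$-Lipschitz on the convex set $B(c,\rho)$. Therefore
\[
|x(t)-y(t)|\le L\,|x(0)-y(0)|+2L\epsilon|t| .
\]
Letting $\epsilon\to0$ proves \eqref{Stab}. For the last assertion, take $c=x_0$ and $\rho$ small.
\end{proof}

\section{Uniqueness, proof of Theorem \ref{ThMain}}

It remains to see that $f\in\mathcal F_K(d)$ points strictly away from the origin. The next lemma is essentially \cite[Proposition 1.5]{IKO}. We keep from its original proof the device of perturbing $f$ by $i\omega z$, but use only openness in place of the global injectivity theorem invoked there.

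\begin{lemma}\label{LeStrict}
If $f\in\mathcal F_K(d)$ and $a\ne b$, then $\langle f(a)-f(b),a-b\rangle>0$.
\end{lemma}

\begin{proof}
For a mollification $g$ of $f$, integrating the first inequality in \eqref{Pinch} along a segment gives $\langle g(z)-g(b),z-b\rangle\ge0$ for all $z$. In the limit, the same holds for $f$.

Suppose that $\langle f(a)-f(b),a-b\rangle=0$, that is, $f(a)-f(b)=i\omega(a-b)$ with $\omega\in\R$. The map $F(z)=f(z)-i\omega z$ then satisfies $F(a)=F(b)$ and
\begin{equation}\label{Mon}
\langle F(z)-F(b),z-b\rangle=\langle f(z)-f(b),z-b\rangle\ge0,\qquad z\in\CC .
\end{equation}
It also solves \eqref{Red}, and it is nonconstant because $F(0)=0$ and $\re F(1)=1$. By Theorem~\ref{ThOpen}, $F$ is open. The half-plane $\{z\colon\langle a-b,z-b\rangle>0\}$ contains $a$, so its image is a neighborhood of $F(a)=F(b)$. Hence some $z$ in this half-plane satisfies $F(z)=F(b)-\epsilon(a-b)$ with $\epsilon>0$. This contradicts \eqref{Mon}.
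\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Lemma~\ref{LeStrict} with $b=0$ shows that $\langle f(z),z\rangle>0$ in $\CC_0$. In particular, $f$ has no zeros there. Given two solutions of \eqref{IVP} in $\CC_0$, the set of times at which they agree is closed in their common interval. It is also open, by Lemma~\ref{LeRed} and Theorem~\ref{ThLoc}, so it is the whole interval. Thus the solutions in $\CC_0$, which exist by Peano's theorem, are all restrictions of a single maximal solution $x\colon(\alpha,\beta)\to\CC_0$. Along it
\begin{equation}\label{Rad}
\frac{\dd}{\dd t}|x|^2=2\langle f(x),x\rangle>0,
\end{equation}
so $|x(t)|$ is strictly increasing.

If one of the relations \eqref{Ends} failed, the corresponding half of the trajectory would lie in a compact annulus in $\CC_0$. There the derivative in \eqref{Rad} has a positive lower bound, so that half would have finite duration. Since $\dot x$ is bounded there, $x$ would have a limit in the annulus at the endpoint. Peano's theorem would then continue $x$ in $\CC_0$, contrary to maximality.
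\end{proof}

Allowing solutions to pass through the origin creates no ambiguity. Indeed, $|x(t)|$ is nondecreasing along every solution in $\CC$. So if $\alpha$ is finite, the only continuation is $x(t)=0$ for $t\le\alpha$.

\section{$\delta$-monotone fields, proof of Theorem \ref{ThDel}}

In dimension $n\ge2$ every $\delta$-monotone field is continuous, by a theorem of Kovalev \cite{K} on which \cite{IKO} relies as well. Theorem~\ref{ThDel} therefore follows from Theorem~\ref{ThLoc} and the next lemma.

\begin{lemma}
A continuous $\delta$-monotone field is $H$-pinched with $H=8/\delta^2$.
\end{lemma}

\begin{proof}
For a fixed difference $a-b$, inequality \eqref{Del} says that $f(a)-f(b)$ lies in a fixed closed convex cone. Hence \eqref{Del} passes to a mollification $g$. Differentiating, we see that $A=Dg(a)$ satisfies
\[
\langle Au,u\rangle\ge\delta\,|Au|\,|u|,\qquad u\in\R^n .
\]
Let $\Lambda\ge\lambda\ge0$ be the largest and smallest eigenvalues of $\frac12(A+A^{T})$, with orthonormal eigenvectors $v$ and $w$, respectively. Then $|Av|\ge\Lambda$ and $\delta|Aw|\le\lambda$. The vector $u=w+\frac\delta2v$ has length at least one, so
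\[
\lambda+\frac{\delta^2}{4}\Lambda=\langle Au,u\rangle\ge\delta|Au|
\ge\frac{\delta^2}{2}|Av|-\delta|Aw|\ge\frac{\delta^2}{2}\Lambda-\lambda .
\]
Thus $\Lambda\le8\lambda/\delta^2$, which is \eqref{Pinch}.
\end{proof}

\section{Proof of Theorem \ref{ThLip}}

Quasisymmetry enters only here, to make the constants uniform over $\mathcal F_K(d)$. There is an increasing homeomorphism $\eta$ of $[0,\infty)$, depending only on $K$, such that
\[
|F(a)|\le\eta\big(|a|/|b|\big)\,|F(b)|,\qquad b\ne0,
\]
for every $K$-quasiconformal map $F\colon\CC\to\CC$ with $F(0)=0$ \cite[Section 3.5]{AIM}. As in \cite[Section 3]{IKO}, we apply this to $F(z)=f(z)-i\omega z$, $\omega\in\R$. These maps solve \eqref{Red}, are injective by Lemma~\ref{LeStrict}, and have $|F(1)|\ge1$. Given $a\ne0$, the choice $\omega=\im(f(a)/a)$ makes $|F(a)|=\langle f(a),a\rangle/|a|$. This choice and the choice $\omega=0$ give, respectively, the first and last inequalities in
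\[
\frac1{\eta(1/|a|)}\le\frac{\langle f(a),a\rangle}{|a|}\le|f(a)|\le d\,\eta(|a|).
\]
So there are constants $m,M>0$, depending only on $r,R,K,d$, such that
\begin{equation}\label{mM}
m<\frac{\langle f(a),a\rangle}{|a|}\le|f(a)|<M\qquad\text{for }\ r/2\le|a|\le2R .
\end{equation}

Let $\sigma$ be the median of the three numbers $t_0,t,s$. Since $|x|$ and $|y|$ are increasing, both curves stay in $\CC_r^R$ between the times $t_0$ and $\sigma$. By \eqref{Rad} and \eqref{mM} we have $|\sigma-t_0|\le R/m$. Put $\rho=r/4$, and pass from $t_0$ to $\sigma$ in $N=\lceil RM/(m\rho)\rceil$ equal steps, each of length at most $\rho/M$. In one step the distance $|x-y|$ grows at most by the factor
\[
Q=\max\big\{(M/m)^K,\ 2R/\rho\big\}.
\]
Indeed, if the distance at the start of the step is less than $\rho$, we apply Theorem~\ref{ThLoc} with $c$ equal to the current position of $x$. Otherwise we use the trivial bound $|x-y|\le2R$. Consequently,
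\begin{align*}
|x(t)-y(s)|&\le M|t-\sigma|+|x(\sigma)-y(\sigma)|+M|\sigma-s|\\
&\le M|t-s|+Q^N|x(t_0)-y(t_0)| .
\end{align*}
This proves Theorem~\ref{ThLip}. \qed

\section{Remarks}

\begin{remark}
For fixed $v$ and $w$, condition \eqref{Pinch} is linear in the differential, so it is preserved by mollification. Theorem~\ref{ThLoc} thus applies to every continuous field in $W^{1,1}_{\mathrm{loc}}(\Omega,\R^n)$ whose differential satisfies \eqref{Pinch} almost everywhere. This covers the solutions of \eqref{Red} in an arbitrary planar domain, and extends the uniqueness part of Theorem~\ref{ThMain} to all dimensions.
\end{remark}

\begin{remark}
The symmetric part of the differential of a general quasiconformal field can be indefinite. Our argument therefore does not answer \cite[Question 1.12]{IKO}, which asks about uniqueness for all such fields. It bypasses, and does not reprove, the bounded variation criterion \cite[Theorem 1.11]{IKO} from which Theorem~\ref{ThDel} was first obtained.
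\end{remark}

\section{Examples}

\begin{example}
The exponent in Lemma~\ref{LeSpeed} cannot be lowered. The linear field $g(z)=\re z+iK\im z$ belongs to $\mathcal F_K(1)$ and satisfies \eqref{Pinch} with $H=K$. For $t\ge0$ we have $\|D\phi_t(1)\|=e^{Kt}$ and $|g(\phi_t(1))|/|g(1)|=e^t$, so equality holds in \eqref{Speed}.
\end{example}

\begin{example}
The lower bound on $|f|$ in Theorem~\ref{ThLoc} cannot be dropped. The field $f(z)=z/\sqrt{|z|}$, a multiple of the one in \cite[Example 15.1]{IKO}, belongs to $\mathcal F_2(1)$. For every real $\theta$, the curve $x(t)=\frac14t^2e^{i\theta}$, $t\ge0$, is a solution issuing from the origin.
\end{example}

\end{document}
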